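\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{Revenue sharing at music streaming platforms\\ without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a streaming platform should divide its subscription revenue among artists. Berganti\~{n}os and Moreno-Ternero characterized the weighted, \textit{pro-rata} and \textit{user-centric} indices by means of additivity. We replace additivity by a much weaker, ordinal requirement, \textit{betweenness}: when two markets merge, an artist's revenue per subscriber lies between what it was in the two markets. Suppose that there are at least three artists and that infinitely many potential users are treated anonymously. Then homogeneity and betweenness characterize the weighted indices, and neither supposition can be dropped. For pro-rata, and for user-centric under a lower bound on rewards, a weak form of betweenness suffices and no anonymity is assumed. None of our results assumes continuity.
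\end{abstract}

\section{Introduction}

For years, most music streaming platforms paid artists in proportion to their total streams. That consensus has ended. SoundCloud moved in 2021 towards letting each subscriber's fee follow her own listening, and both Deezer and Spotify announced new royalty formulas in 2023. Artists who have to judge such reforms do not see the scores a platform computes. They see what they are paid, and they can tell when something has gone wrong. For instance, an artist who earns ten cents per subscriber in one country and twenty in another would object to earning five once the two countries are pooled. Her rivals would object if she earned thirty. This paper shows that ruling out these two objections goes a long way towards determining the formula.

We use the model of Berganti\~{n}os and Moreno-Ternero (2025a), henceforth BM. A matrix records how often each user played each artist, an \textbf{index} turns the matrix into scores, and revenue is divided in proportion to the scores. The main theorem of BM has three parts. \textit{Homogeneity} and \textit{additivity} characterize the \textbf{weighted} indices. Adding \textit{equal individual impact of similar users} leaves only \textbf{pro-rata}, and adding \textit{equal global impact of users} leaves only \textbf{user-centric}. Additivity does most of the work, as it reduces every problem to problems with a single user. It is also the hardest of these axioms to defend to an artist, because it is an exact equation between scores, and scores matter only through their ratios.

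We replace it by \textit{betweenness}, which excludes the two objections above and asks that the pooled figure be strictly intermediate when the separate figures differ. \textit{Weak betweenness} omits the strictness. Both axioms concern payments, consider one artist at a time, and involve only comparisons.

Our main result (Theorem \ref{main}) holds for three or more artists. First, homogeneity and betweenness characterize the rewards of weighted indices, provided that some infinite set of potential users is treated anonymously. All other users may have arbitrary personal weights. Second, the characterization of pro-rata in BM remains true with weak betweenness in place of additivity. Third, weak betweenness also replaces additivity in their characterization of user-centric by core selection (their Theorem 3). The same method yields the decomposable and the probabilistic indices (Theorem \ref{nohom}), and all indices satisfying homogeneity, betweenness and core selection on the full domain (Theorem \ref{full}).

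One might hope that the theorem of BM survives word for word, with betweenness for additivity. It does not, and we locate the boundary exactly (Theorem \ref{tight}). The characterization of weighted indices fails with two artists, and it fails for any number of artists if the anonymous set is finite. Their third statement cannot survive either, because without additivity equal global impact of users places no restriction on payments.

\subsection{Related literature}

Our starting point is BM, whose results we number as in the arXiv version of October 2023. Later work has varied the axioms that accompany additivity. Berganti\~{n}os and Moreno-Ternero (2025b) weaken homogeneity to \textit{null artists} and obtain the decomposable indices. Berganti\~{n}os and Moreno-Ternero (2026) combine additivity and homogeneity with monotonicity axioms to obtain pro-rata. Gon\c{c}alves-Dosantos et al.\ (2024) obtain user-centric from a form of additivity and non-manipulability. Pro-rata has been characterized without additivity, through immunity to reallocations of streams, by Gon\c{c}alves-Dosantos et al.\ (2024) and Ghosh et al.\ (2025). We know of no earlier result for this model that derives the additive structure from an ordinal axiom. Alaei et al.\ (2022) compare the two focal methods from a non-axiomatic angle.

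The closest results come from the theory of aggregation. Billot et al.\ (2005) and Hamze Bajgiran and Owhadi (2021, Theorem 1) show that a vector-valued rule is a weighted average if its range is not contained in a line and its value at a union is always a proper convex combination of its values at the two parts. In our setting, this hypothesis asks all artists to move by the same fraction of the way from one market to the other. Betweenness lets each artist move by a different fraction, so the outcome is confined to a box rather than to a segment. Their arguments, which intersect segments, are then unavailable, and their conclusion can fail (Theorem \ref{tight}$(b)$ and $(e)$). Averages have also been characterized by requiring each coordinate of the outcome to depend only on the same coordinate of the inputs (Acz\'{e}l and Wagner, 1980; Elkind et al., 2023). We do not impose this on shares, and pro-rata violates it.

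Three older ideas enter our proofs. That betweenness makes level sets flat is familiar from decision theory (Chew, 1983; Dekel, 1986). Extracting additive scores from consistency across populations goes back to Smith (1973) and Young (1975). Finally, the theorem of Graf and Sauer (1924) on three families of lines forming a triangular net suggested the grid argument in Lemma \ref{stat} and the example in Theorem \ref{tight}$(e)$. We use none of these results as an input.

Section 2 sets up the model. Section 3 presents the axioms and the main result. Section 4 deals with the core, Section 5 with the limits of the results, and Section 6 concludes. Proofs are in the appendix.

\section{Streaming problems}

Fix a set of artists $N=\{1,\dots,n\}$ and a countably infinite set $\mathbb{M}$ of potential users. A \textbf{streaming problem} is a triple $A=(N,M,t)$, where $M\subset\mathbb{M}$ is a nonempty set of $m<\infty$ users and $t_{ij}\in\{0,1,2,\dots\}$ is the number of times user $j$ played artist $i$. The column $t_{.j}$, which we assume to be nonzero, is the \textbf{profile} of $j$, and $L^{j}=\{i:t_{ij}>0\}$ is her \textbf{list}. Each user pays $1$. Let $\mathcal{P}$ be the set of all problems, and $\mathcal{P}^{\ast}$ the set of those with $L^{j}\neq N$ for each user.\footnote{BM also require three or more users in $\mathcal{P}^{\ast}$, but their proof evaluates the index at problems with one and two users. We include those problems.} Unless stated otherwise, the domain is $\mathcal{P}$.

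If $A$ and $A'$ have no user in common, $A+A'$ denotes their \textbf{merger}, the problem with the columns of both. We write $A^{j}$ for the problem consisting of column $j$ of $A$, and $A^{-j}$ for $A$ without that column. For $x\in\mathbb{R}^{N}$, let $|x|=\sum_{i}x_{i}$, and write $x\gg0$ if all coordinates are positive. The unit vectors are $e_{1},\dots,e_{n}$.

An \textbf{index} $I$ assigns to each problem a nonzero vector $I(A)\in\mathbb{R}_{+}^{N}$. Its \textbf{shares} and \textbf{rewards} are
\begin{equation*}
s(A)=\frac{I(A)}{|I(A)|}\qquad\text{and}\qquad R^{I}(A)=m\,s(A).
\end{equation*}
So $s_{i}(A)$ is the revenue per subscriber of artist $i$. Two indices are \textbf{equivalent} if they give the same rewards in every problem.

The \textbf{weighted index} with weights $\omega(j,x)>0$ is
\begin{equation*}
I^{\omega}(A)=\sum_{j\in M}\omega(j,t_{.j})\,t_{.j}.
\end{equation*}
The \textbf{pro-rata} index $P$ has $\omega(j,x)=1$, and the \textbf{user-centric} index $U$ has $\omega(j,x)=1/|x|$. More generally, an index is \textbf{decomposable} if $I(A)=\sum_{j\in M}d(j,t_{.j})$, where $d(j,x)\in\mathbb{R}_{+}^{N}\setminus\{0\}$ and $d_{i}(j,x)=0$ whenever $x_{i}=0$. It is \textbf{probabilistic} if, in addition, $|d(j,x)|=1$ for all $j$ and $x$.

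\section{An axiomatic approach}

We retain three axioms of BM. The first passes a common ratio of streams on to the index. The second makes two users interchangeable for an artist whom they played equally often. The third reserves the fees of any group of users for the artists they played.

\medskip
\textbf{Homogeneity.} If $t_{ij}=\lambda t_{kj}$ for all $j\in M$, with $\lambda\geq0$, then $I_{i}(A)=\lambda I_{k}(A)$.

\medskip
\textbf{Equal individual impact of similar users.} If $j\neq j'$ and $t_{ij}=t_{ij'}$, then $I_{i}(A^{-j})=I_{i}(A^{-j'})$.

\medskip
\textbf{Reasonable lower bound.} For each $C\subset M$, the artists in $L^{C}=\bigcup_{j\in C}L^{j}$ satisfy $\sum_{i\in L^{C}}R_{i}^{I}(A)\geq|C|$.

\medskip
The axiom we discard is \textit{additivity}, $I(A+A')=I(A)+I(A')$. In its place we ask only that a merger should not push any artist outside the range she experienced before it. Formally,

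\medskip
\textbf{Weak betweenness.} For each merger $A+A'$ and each $i\in N$,
\begin{equation*}
\min\{s_{i}(A),s_{i}(A')\}\leq s_{i}(A+A')\leq\max\{s_{i}(A),s_{i}(A')\}.
\end{equation*}

\textbf{Betweenness.} Weak betweenness holds, and both inequalities are strict whenever $s_{i}(A)\neq s_{i}(A')$.

\medskip
Under additivity, $s(A+A')$ is a proper convex combination of $s(A)$ and $s(A')$. Hence additivity implies betweenness. The next example shows how much room the latter leaves.

\begin{example}
\label{ex}
Let $n=3$, and consider two users with profiles $(6,3,1)$ and $(1,4,5)$. By homogeneity, their separate shares are $(0.6,0.3,0.1)$ and $(0.1,0.4,0.5)$. For the merger, the shares $(0.5,0.38,0.12)$ violate neither homogeneity nor betweenness. Yet no weighted index produces them: artist 1 is treated as if the first user had $80\%$ of the influence, and artist 2 as if she had $20\%$.
\end{example}

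Weighted indices may treat some users, such as critics or celebrities, differently from others. We allow for this by requiring anonymity only within a set $J\subset\mathbb{M}$ of ordinary users. Problems involving anyone else are not constrained. Formally,

\medskip
\textbf{Anonymity on $J$.} If all users of $A$ and $A'$ belong to $J$, and $A'$ is obtained from $A$ by renaming users, then $s(A)=s(A')$.

\begin{theorem}
\label{main}
Let $n\geq3$.

$(a)$ Let $J$ be infinite. An index satisfies homogeneity, betweenness and anonymity on $J$ if and only if it is equivalent to a weighted index with $\omega(j,\cdot)=\omega(j',\cdot)$ for all $j,j'\in J$.

$(b)$ An index satisfies homogeneity, weak betweenness and equal individual impact of similar users if and only if there are positive numbers $\lambda_{1},\lambda_{2},\dots$ such that $I(A)=\lambda_{m}P(A)$ for each problem with $m$ users. In particular, it is equivalent to the pro-rata index.

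$(c)$ On $\mathcal{P}^{\ast}$, an index satisfies homogeneity, weak betweenness and reasonable lower bound if and only if it is equivalent to the user-centric index.
\end{theorem}

Statement $(a)$ leaves the weights outside $J$ unrestricted. Thus every weighted index is the restriction of one covered by $(a)$: it suffices to add infinitely many ordinary users to $\mathbb{M}$. The statement also shows that the shares in Example \ref{ex} are impossible after all, since no index satisfying the three axioms extends them to larger problems.

Statement $(c)$ differs from the third statement of BM, and it has to. Their axiom of \textit{equal global impact of users} asks that $|I(A^{-j})|$ be the same for all $j\in M$. Every index is equivalent to one with this property, namely $R^{I}$. In particular, $R^{P}$ is an index satisfying homogeneity, betweenness and equal global impact of users. So, once additivity is removed, the equal standing of users must be expressed in terms of payments, as reasonable lower bound does.

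The proof of $(a)$ and $(c)$ uses users with a single stream as a currency in which any problem can be valued, one artist and one share level at a time. As shares add up to one, these valuations are linked, and with three or more artists they collapse into one additive vector. In $(a)$, shares are at first an unknown nonlinear function of that vector. Homogeneity then makes the function proportional.

The method also works without homogeneity. We use two standard axioms.

\medskip
\textbf{Null artists.} If $t_{ij}=0$ for all $j\in M$, then $I_{i}(A)=0$.

\medskip
\textbf{Neutrality.} Permuting the rows of $t$ permutes the shares in the same way.

\begin{theorem}
\label{nohom}
Let $n\geq3$.

$(a)$ An index that is neutral and anonymous on an infinite set satisfies null artists and betweenness if and only if it is equivalent to a decomposable index.

$(b)$ On $\mathcal{P}^{\ast}$, an index satisfies weak betweenness and reasonable lower bound if and only if it is equivalent to a probabilistic index.
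\end{theorem}

\section{A game-theoretical approach}

BM associate with each problem the game $v(S)=|\{j\in M:L^{j}\subset S\}|$ on the set of artists. An index satisfies \textit{core selection} if $\sum_{i\in S}R_{i}^{I}(A)\geq v(S)$ for all $A$ and $S\subset N$. This is the same as reasonable lower bound: take $S=L^{C}$ in one direction, and $C=\{j:L^{j}\subset S\}$ in the other. Hence Theorem \ref{main}$(c)$ is their characterization of user-centric by core selection, with weak betweenness in place of additivity.

The restriction to $\mathcal{P}^{\ast}$ is harmless in practice, since nobody plays a whole catalogue. It is nevertheless needed, and the next result describes the freedom that remains without it.

\begin{theorem}
\label{full}
Let $n\geq3$. On $\mathcal{P}$, an index satisfies homogeneity, betweenness and core selection if and only if it is equivalent to a weighted index with
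\begin{equation*}
\omega(j,x)=\frac{1}{|x|}\ \text{ if }\min_{i}x_{i}=0,\qquad 0<\omega(j,x)\leq\frac{1}{|x|-\min_{i}x_{i}}\ \text{ if }\min_{i}x_{i}>0.
\end{equation*}
\end{theorem}

\section{The limits of betweenness}

We now show that the hypotheses of Theorem \ref{main}$(a)$ cannot be relaxed in any of the obvious ways.

\begin{theorem}
\label{tight}
In each of the following cases there is an index with the listed properties that is not equivalent to any decomposable index, and hence to no weighted index.

$(a)$ $n=2$: homogeneity, betweenness, anonymity on $\mathbb{M}$, and equal individual impact of similar users.

$(b)$ $n\geq3$: homogeneity, betweenness, and anonymity on any given finite (possibly empty) set $J$.

$(c)$ $n\geq3$: homogeneity, weak betweenness, and anonymity on $\mathbb{M}$.

$(d)$ $n\geq3$: homogeneity, anonymity on $\mathbb{M}$, equal individual impact of similar users, and either one of the two inequalities in weak betweenness.

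$(e)$ $n\geq3$: null artists, betweenness, anonymity on $\mathbb{M}$, and homogeneity for problems with one user.
\end{theorem}

Thus, for $n\geq2$, the characterization in Theorem \ref{main}$(a)$ holds \textit{if and only if} $n\geq3$ and $J$ is infinite. Statement $(e)$ shows that betweenness is not additivity in disguise, even for anonymous indices that divide a single user's fee proportionally. It also shows that neutrality is needed in Theorem \ref{nohom}$(a)$.

\section{Conclusion}

We have obtained the weighted, pro-rata and user-centric methods without assuming that scores can be added across markets. Consider a platform that respects homogeneity and treats its ordinary users alike. If its formula is not weighted, then there are two markets and an artist for whom merging them violates betweenness. This is an objection she can state in terms of her own payments. We have not classified the indices that satisfy betweenness when $n=2$, or when both homogeneity and neutrality are dropped. Theorem \ref{tight} shows that these classes are strictly larger.

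\section{Appendix}

We use Baire's theorem and two other classical facts.

\textit{Perron--Frobenius.} The spectral radius of an irreducible nonnegative matrix $a$ is a simple eigenvalue, with positive left and right eigenvectors. It falls strictly if some entries are lowered and the matrix stays nonnegative. It is below $1$ if $z-az\gg0$ for some $z\gg0$.

\textit{Kronecker.} If the coordinates of $z\in\mathbb{R}^{N}$ are linearly independent over $\mathbb{Q}$, then $\{\tau z:\tau\geq\tau_{0}\}$ is dense modulo $\mathbb{Z}^{N}$ for every $\tau_{0}$.

\subsection*{Preliminary results}

Let $n\geq3$ and $\Delta^{\circ}=\{c\gg0:|c|=1\}$. The four lemmas below apply in each of two settings.

\begin{itemize}
\item[(S1)] The index satisfies null artists, betweenness and anonymity on an infinite set $J$.
\item[(S2)] The index, defined on $\mathcal{P}$ or $\mathcal{P}^{\ast}$, satisfies weak betweenness and reasonable lower bound. Here we set $J=\mathbb{M}$.
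\end{itemize}

A \textbf{fan} of $i$ is a user in $J$ with profile $e_{i}$. A \textbf{block} $B$ is a problem consisting of fans, and $b$ is the vector counting the fans of each artist; likewise $b'$ for $B'$, and so on. We allow the empty block, with $A+B=A$. Whenever we write a merger, the users are understood to be distinct. As $J$ is infinite, every count vector is realized by a block avoiding any given finite set of users.

In both settings, the shares of a nonempty block are a function $f(b)$ of its count vector. In (S2), reasonable lower bound gives $f(b)=b/|b|$. So, in both settings, $f_{i}(b)=0$ when $b_{i}=0$, and betweenness, including strictness, holds among blocks. In particular $f(Kb)=f(b)$ for positive integers $K$. Hence $f$ extends to $\mathbb{Q}_{+}^{N}\setminus\{0\}$, is invariant under scaling, and satisfies betweenness for sums of vectors.

Comparing with unit vectors, we get $f_{i}(y)>0$ when $y_{i}>0$. Moreover, $f_{i}$ is strictly decreasing in $y_{k}$, $k\neq i$, when $y_{i}>0$, and strictly increasing in $y_{i}$ when some other coordinate is positive. For $i\neq k$ and rational $r>0$, let
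\begin{equation*}
\varphi_{ik}(r)=f_{i}(re_{i}+e_{k}),\qquad\mu_{ik}=\inf_{r}\varphi_{ik}(r).
\end{equation*}
Then $\varphi_{ik}$ is strictly increasing with values in $(0,1)$, and $\sup\varphi_{ik}=1-\mu_{ki}$.

The first lemma takes the place of a continuity axiom.

\begin{lemma}
\label{arch}
For all $i\neq k$, $\inf\varphi_{ik}=0$ and $\sup\varphi_{ik}=1$.
\end{lemma}

\begin{proof}
Take any three artists, label them $1,2,3$ in any order, and omit the other coordinates, which will be zero. All arguments of $f$ are rational. Let $\psi=\varphi_{23}$, so that $f(0,r,1)=(0,\psi(r),1-\psi(r))$. For $K>0$ and $0<r'<r<r''$,
\begin{equation*}
(K,r,1)=(0,r',1)+(K,r-r',0)=\tfrac{r}{r''}(0,r'',1)+\left(K,0,1-\tfrac{r}{r''}\right).
\end{equation*}
Therefore
\begin{align}
f_{2}(K,r,1)&\geq\min\left\{\psi(r'),\ \varphi_{21}\left(\tfrac{r-r'}{K}\right)\right\},\label{e1}\\
f_{3}(K,r,1)&\geq\min\left\{1-\psi(r''),\ \varphi_{31}\left(\tfrac{1-r/r''}{K}\right)\right\}.\label{e2}
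\end{align}

\textbf{Step 1.} $\mu_{21}=\mu_{23}$.

Otherwise we may assume $\mu_{21}>\mu_{23}$ and choose $r_{0}$ with $\psi(r_{0})<\mu_{21}$. By (\ref{e1}),
\begin{equation}
f_{2}(K,r,1)\geq\psi(r')\quad\text{whenever }r'<r\leq r_{0}.\label{e3}
\end{equation}
We consider two cases.

\textit{Case 1: $1-\psi(r_{1})\leq\mu_{31}$ for some $r_{1}<r_{0}$.} For $r_{1}\leq r'<r<r''\leq r_{0}$, (\ref{e2}) gives $f_{3}(1,r,1)\geq1-\psi(r'')$. Together with (\ref{e3}),
\begin{equation*}
0<f_{1}(1,r_{0},1)\leq f_{1}(1,r,1)\leq\psi(r'')-\psi(r').
\end{equation*}
As $[r_{1},r_{0}]$ contains arbitrarily many disjoint intervals $[r',r'']$, this contradicts the boundedness of $\psi$.

\textit{Case 2: $1-\psi(r)>\mu_{31}$ for all $r<r_{0}$.} Fix $r<r_{0}$, and let $g(K)=f(K,r,1)$ and $\psi^{-}=\sup_{r'<r}\psi(r')$. By (\ref{e2}), $g_{3}(K)>\mu_{31}$ for all $K>0$. By (\ref{e3}), $g_{2}\geq\psi^{-}$. As $g_{2}$ is strictly decreasing, $\delta=g_{2}(1)-\psi^{-}>0$.

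Take $0<K<K'<L\leq1$ and $y=(K',\theta r,1)$, with $\theta<1$ close to $1$. We bound the three shares at $y$. First, $y/\theta=(K'/\theta,r,1/\theta)$ and $K'/\theta\leq L$, so $f_{1}(y)\leq g_{1}(L)$. Second, $f_{2}(y)\leq\psi(\theta r)\leq\psi^{-}\leq g_{2}(K)-\delta$. Third,
\begin{equation*}
y=\theta(K,r,1)+(K'-\theta K,0,1-\theta),
\end{equation*}
and the value of $f_{3}$ at the last vector tends to $\mu_{31}<g_{3}(K)$ as $\theta\to1$. So $f_{3}(y)\leq g_{3}(K)$. Adding the three bounds, we get $g_{1}(L)-g_{1}(K)\geq\delta$ for all $0<K<L\leq1$. This contradicts the boundedness of $g_{1}$.

\textbf{Step 2.} $\mu_{12}=0$.

By Step 1, applied to every labelling, $\mu_{12}=\mu_{13}$ and $\inf\psi=\inf\varphi_{21}<\sup\varphi_{21}$. Take $r'<r<r''$ so small that $\psi(r'')<\sup\varphi_{21}$. As $(K,r,1)=(K/2,r,0)+(K/2,0,1)$, we have $f_{1}(K,r,1)\geq\mu_{12}$. Add this to (\ref{e1}) and (\ref{e2}), and let $K\to0$. Since $\sup\varphi_{31}=1-\mu_{12}$,
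\begin{equation*}
1\geq\mu_{12}+\psi(r')+\min\{1-\psi(r''),\ 1-\mu_{12}\}.
\end{equation*}
As $\psi(r')>0$, the minimum cannot be $1-\mu_{12}$. Hence $\mu_{12}\leq\psi(r'')-\psi(r')\leq\psi(r'')-\inf\psi$, which tends to $0$ with $r''$.
\end{proof}

For $\gamma\in(0,1)$ and $y\in\mathbb{R}^{N}$, define
\begin{equation*}
a_{ik}(\gamma)=\sup\{r:\varphi_{ik}(r)<\gamma\},\qquad h_{i}^{\gamma}(y)=y_{i}-\sum_{k\neq i}a_{ik}(\gamma)y_{k}.
\end{equation*}
By Lemma \ref{arch}, $0<a_{ik}(\gamma)<\infty$. As $\varphi_{ik}$ is strictly increasing, $\varphi_{ik}(r)<\gamma$ for $r<a_{ik}(\gamma)$, and $\varphi_{ik}(r)>\gamma$ for $r>a_{ik}(\gamma)$. It follows that $a_{ik}$ is continuous and nondecreasing, with limits $0$ and $\infty$ at the ends of $(0,1)$. For $c\in(0,1)^{N}$, let $a(c)$ be the irreducible matrix with zero diagonal and entries $a_{ik}(c_{i})$. Let $h^{c}(y)=(h_{i}^{c_{i}}(y))_{i\in N}=y-a(c)y$.

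\begin{lemma}
\label{web}
$(i)$ For $y\in\mathbb{Q}_{+}^{N}\setminus\{0\}$, $f_{i}(y)-\gamma$ has the sign of $h_{i}^{\gamma}(y)$ whenever the latter is nonzero.

$(ii)$ For each $c\in\Delta^{\circ}$ there are $z(c)\in\Delta^{\circ}$ and $p(c)\gg0$ such that $h^{c}$ has kernel $\mathbb{R}z(c)$ and image $p(c)^{\perp}$.

$(iii)$ For $y\gg0$, $h_{i}^{\gamma}(y)$ is strictly decreasing in $\gamma$ and has a unique zero $\Phi_{i}(y)$. The map $\Phi$ is continuous, invariant under scaling, and equal to $f$ at rational points. It restricts to a homeomorphism of $\Delta^{\circ}$ with inverse $z$.
\end{lemma}

\begin{proof}
$(i)$ This is clear if $y$ is a multiple of $e_{i}$. Otherwise, write $y=\sum y_{k}(r_{k}e_{i}+e_{k})$, where the sum is over the $k\neq i$ with $y_{k}>0$ and the $r_{k}\geq0$ are rational. We can take all $r_{k}>a_{ik}(\gamma)$ if $h_{i}^{\gamma}(y)>0$, and all $r_{k}<a_{ik}(\gamma)$ if $h_{i}^{\gamma}(y)<0$. Betweenness gives the claim.

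$(ii)$ Let $\rho$ be the spectral radius of $a(c)$, with eigenvector $z\gg0$. Then $h^{c}(z)=(1-\rho)z$. If $\rho\neq1$, then by $(i)$ a rational $y$ near $z$ has $f(y)\gg c$ or $c\gg f(y)$, which is impossible. So $\rho=1$, and we take the right and left Perron eigenvectors.

$(iii)$ If the decrease is not strict, then all the $a_{il}$, $l\neq i$, are constant on some interval $[u,u']$ with $u<u'$. Take $k\neq i$ and $0<\eta<\theta<u'-u$. As $n\geq3$, there is $c\in\Delta^{\circ}$ with $c_{i}=u$ and $c_{k}=\theta$. Let $c'=c+\eta(e_{i}-e_{k})$. Then $a(c')\leq a(c)$, and both matrices have spectral radius $1$, so they are equal. Thus $a_{ki}(\theta-\eta)=a_{ki}(\theta)$. Letting $\eta\to\theta$ gives $a_{ki}(\theta)=0$, a contradiction.

So $h_{i}^{\gamma}(y)$ decreases strictly and continuously from $y_{i}$ to $-\infty$, and its zero is continuous in $y$. By $(i)$, $\Phi=f$ at rational points, so $\Phi$ takes values in $\Delta^{\circ}$. By $(ii)$, $\Phi(y)=c$ if and only if $y$ is a multiple of $z(c)$. Finally, if $c^{q}\to c$ in $\Delta^{\circ}$, each limit point of $z(c^{q})$ lies in the kernel of $h^{c}$ and has coordinate sum $1$. So $z$ is continuous.
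\end{proof}

The next lemma is the core of the argument. It says that every problem acts like a real vector of fans.

\begin{lemma}
\label{stat}
There is a map $y$ from problems to $\mathbb{R}^{N}$ with the following properties.

$(i)$ $y(A+A')=y(A)+y(A')$, and $y(B)=b$ for each nonempty block.

$(ii)$ For all $i$ and $\gamma\in(0,1)$, $s_{i}(A)>\gamma$ implies $h_{i}^{\gamma}(y(A))\geq0$, and $s_{i}(A)<\gamma$ implies $h_{i}^{\gamma}(y(A))\leq0$. In particular, $s(A)=\Phi(y(A))$ if $y(A)\gg0$.

$(iii)$ If $s(A+B)=s(A'+B)$ for all blocks $B$ avoiding the users of $A$ and $A'$, then $y(A)=y(A')$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Choice of levels.} Call $c\in\Delta^{\circ}$ exceptional if the coordinates of $z(c)$ are linearly dependent over $\mathbb{Q}$, or if $c_{i}=s_{i}(A)$ for some $i$ and $A$. There are countably many problems, and $z$ is a homeomorphism. So the exceptional points form a meagre subset of the hyperplane $\{|c|=1\}$. By Baire's theorem, there is $\xi$ in this hyperplane such that $\xi+\mathbb{Q}^{N}$ contains no exceptional point. Let
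\begin{equation*}
D_{i}=(\xi_{i}+\mathbb{Q})\cap(0,1),\qquad D=\Delta^{\circ}\cap\prod_{i}D_{i}.
\end{equation*}
Each $\gamma\in D_{i}$ is the $i$-th coordinate of a point of $D$. Hence $s_{i}$ never takes a value in $D_{i}$.

Let $c\in D$ and $w\in\mathbb{R}^{N}$. By Kronecker's theorem, there are arbitrarily large $\tau$ for which $w+\tau z(c)$ is arbitrarily close to an integer vector $b$, and then $b\gg0$. As $h^{c}(z(c))=0$, the values $h^{c}(b)$ over blocks are dense in $p(c)^{\perp}$. In particular, for $\gamma\in D_{i}$, the values $h_{i}^{\gamma}(b)$ are dense in $\mathbb{R}$.

\textbf{Step 2. Thresholds.} Fix $A$, $i$ and $\gamma\in D_{i}$, and write $h=h_{i}^{\gamma}$. We claim that
\begin{equation*}
h(b)<h(b')\ \text{ and }\ s_{i}(A+B)>\gamma\quad\Longrightarrow\quad s_{i}(A+B')>\gamma.
\end{equation*}
By passing through a block of new users with an intermediate value of $h$, we may assume that $B$ and $B'$ have no common user. Choose a block $B''$ of new users with $h(b+b'')<0<h(b'+b'')$. By Lemma \ref{web}$(i)$, $s_{i}(B+B'')<\gamma<s_{i}(B'+B'')$. Now
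\begin{equation*}
(A+B)+(B'+B'')=(A+B')+(B+B'').
\end{equation*}
By weak betweenness, the share of $i$ on the left exceeds $\gamma$. If $s_{i}(A+B')<\gamma$, the share on the right would be below $\gamma$. This proves the claim.

Let $H_{i}^{\gamma}(A)=-\inf\{h(b):s_{i}(A+B)>\gamma\}\in[-\infty,\infty]$. Then, for every block,
\begin{equation}
s_{i}(A+B)-\gamma\ \text{ has the sign of }\ H_{i}^{\gamma}(A)+h_{i}^{\gamma}(b)\ \text{ whenever the latter is nonzero.}\label{sign}
\end{equation}
By density, (\ref{sign}) determines $H_{i}^{\gamma}(A)$, even if only blocks avoiding a given finite set are used.

Let $l_{i}$ and $u_{i}$ be the infimum and supremum of $s_{i}(A+B)$ over blocks, and let
\begin{equation*}
\Omega=\{c\in\Delta^{\circ}:l_{i}<c_{i}<u_{i}\text{ for all }i\}.
\end{equation*}
This set is convex and open in $\Delta^{\circ}$. For $c\in\Omega\cap D$, the vector $H^{c}=(H_{i}^{c_{i}}(A))_{i\in N}$ is finite, and
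\begin{equation}
p(c)\cdot H^{c}=0.\label{rel}
\end{equation}
Otherwise, by the density in $p(c)^{\perp}$, some block would make all coordinates of $H^{c}+h^{c}(b)$ positive, or all negative. By (\ref{sign}), the shares in $A+B$ would then not add up to $1$.

\textbf{Step 3. If $\Omega\neq\varnothing$, there is a unique $y\in\mathbb{R}^{N}$ with $H^{c}=h^{c}(y)$ for all $c\in\Omega\cap D$.}

Take $\beta\in\prod_{i}D_{i}$ such that $\sigma=1-|\beta|>0$ and the simplex $T=\{c\geq\beta:|c|=1\}$ lies in $\Omega$. Note that $\sigma$ is rational. Fix an integer $q\geq1$, and let $\delta=\sigma/q$. A \textit{base point} is a vector $\beta+\delta\nu$, where $\nu$ is a nonnegative integer vector with $|\nu|=q-1$.

For a base point $\alpha$, let $\bar{c}=\alpha+(\delta/n,\dots,\delta/n)\in\Delta^{\circ}$. By Lemma \ref{web}$(iii)$, $h^{\alpha}(z(\bar{c}))\gg0$. So $a(\alpha)$ has spectral radius below $1$, and $h^{\alpha}$ is invertible. Choose one base point $\alpha$, and let $y_{q}$ solve $h_{i}^{\alpha_{i}}(y_{q})=H_{i}^{\alpha_{i}}(A)$ for all $i$. Say that a level $\gamma$ of artist $i$ is \textit{matched} if $h_{i}^{\gamma}(y_{q})=H_{i}^{\gamma}(A)$. By (\ref{rel}) and Lemma \ref{web}$(ii)$, if $n-1$ coordinates of a point of $T\cap D$ are matched, so is the remaining one.

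Suppose that all coordinates of a base point $\alpha$ are matched. The point $\alpha+\delta e_{i}\in T$ shows that $\alpha_{i}+\delta$ is matched, for each $i$. Let $\alpha'=\alpha+\delta(e_{i}-e_{k})$ be another base point, and take a third artist $l$. The point $\alpha'+\delta e_{l}\in T$ shows that $\alpha_{k}-\delta$ is matched. So all coordinates of $\alpha'$ are matched. Such moves connect all base points. Hence all the levels $\beta_{i},\beta_{i}+\delta,\dots,\beta_{i}+q\delta$ are matched, for each $i$.

The grid for $qq'$ contains the grid for $q$, so $y_{qq'}=y_{q}$ by invertibility. Thus $y_{q}$ does not depend on $q$, and it is the unique vector with $H^{c}=h^{c}(y)$ on $T\cap D$. The relative interiors of the simplices $T$ cover $\Omega$. Two simplices whose interiors meet contain a third, so they yield the same vector. As $\Omega$ is connected, the claim follows.

\textbf{Step 4. $\Omega=\Delta^{\circ}$.} In (S2), $s_{i}(A+B)\geq b_{i}/(m+|b|)$ for all $i$. So $u_{i}=1$ and $l_{i}=0$ for all $i$.

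In (S1), take $b\gg0$ and let $c=s(A+B)$. By betweenness, $c\in\Delta^{\circ}$. One more fan of $i$ strictly raises the share of $i$, and one more fan of another artist strictly lowers it. So $c\in\Omega$, and Step 3 provides $y$. For $\gamma\in D_{i}$ near $c_{i}$, (\ref{sign}) gives $h_{i}^{\gamma}(y+b)\geq0$ if $\gamma<c_{i}$, and $h_{i}^{\gamma}(y+b)\leq0$ if $\gamma>c_{i}$. By continuity, $h^{c}(y+b)=0$. Hence $s(A+B)=\Phi(y+b)$ whenever $b\gg0$ and $y+b\gg0$. These points are dense in $\Delta^{\circ}$, so again $l_{i}=0$ and $u_{i}=1$.

\textbf{Step 5.} We now have a unique vector $y(A)$ with $H_{i}^{\gamma}(A)=h_{i}^{\gamma}(y(A))$ for all $i$ and $\gamma\in D_{i}$. Statement $(ii)$ follows from (\ref{sign}) with the empty block, first for $\gamma\in D_{i}$ and then by continuity. Since (\ref{sign}) determines the thresholds, $(iii)$ holds, and Lemma \ref{web}$(i)$ gives $y(B)=b$.

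For additivity, fix $i$, $\gamma\in D_{i}$ and $\varepsilon>0$, and drop the indices. Choose blocks $B$ and $B'$ of new users such that $H(A)+h(b)$ and $H(A')+h(b')$ lie in $(0,\varepsilon)$. By weak betweenness, $s_{i}(A+A'+B+B')>\gamma$. So
\begin{equation*}
H(A+A')\geq-h(b)-h(b')>H(A)+H(A')-2\varepsilon.
\end{equation*}
Using $(-\varepsilon,0)$ instead gives $H(A+A')<H(A)+H(A')+2\varepsilon$. Thus $H$ is additive, and by uniqueness so is $y$.
\end{proof}

\begin{lemma}
\label{lin}
Suppose that, for some $\kappa\gg0$, $\Phi_{i}(y)=\kappa_{i}y_{i}/\sum_{k}\kappa_{k}y_{k}$ for all $i$ and $y\gg0$. Let $Y_{i}(A)=\kappa_{i}y_{i}(A)$ and $W(A)=|Y(A)|$. Then $W(A)\geq0$ and $Y(A)=W(A)s(A)$ for every problem. Under betweenness, $W(A)>0$, and hence $I$ is equivalent to the index
\begin{equation}
Y(A)=\sum_{j\in M}W(A^{j})\,s(A^{j}).\label{rep}
\end{equation}
\end{lemma}

\begin{proof}
On the positive orthant, $h_{i}^{\gamma}$ has the same sign as $\kappa_{i}y_{i}-\gamma\sum_{k}\kappa_{k}y_{k}$. So the two linear forms are positive multiples of each other. Lemma \ref{stat}$(ii)$ becomes
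\begin{equation}
s_{i}>\gamma\ \Longrightarrow\ Y_{i}\geq\gamma W,\qquad s_{i}<\gamma\ \Longrightarrow\ Y_{i}\leq\gamma W.\label{sq}
\end{equation}

Suppose first that $s(A)$ is not a unit vector. If $s_{i}>0$, then (\ref{sq}) gives $Y_{i}=s_{i}W$ and $W\geq0$. If $s_{i}=0$, it gives $Y_{i}\leq0$. As the $Y_{i}$ add up to $W$, those of the second kind are zero.

Suppose now that $s(A)=e_{i}$, and let $k\neq i$. Take a third artist $l$, and a block $B$ with $K$ fans of $i$ and $K$ fans of $l$. For large $K$, (\ref{sq}) shows that both have positive shares in $A+B$. By weak betweenness, $s_{k}(A+B)=0$. So the first case gives $Y_{k}(A)=Y_{k}(A+B)=0$. Thus $Y(A)=W(A)e_{i}$, and $0=Y_{k}(A)\leq\gamma W(A)$ gives $W(A)\geq0$.

If $W(A)=0$, then $Y(A+B)=Y(B)$, so $s(A+B)=s(B)$ for each nonempty block. Choosing $B$ with $s(B)\neq s(A)$ contradicts betweenness. Finally, (\ref{rep}) holds because $Y$ is additive.
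\end{proof}

\subsection*{Proof of Theorem \protect\ref{main}}

Homogeneity, both forms of betweenness, anonymity and reasonable lower bound depend only on rewards. Weighted indices are homogeneous and additive, and are anonymous on $J$ if their weights agree on $J$. The index $\lambda_{m}P$ satisfies equal individual impact of similar users, and $U$ satisfies reasonable lower bound. This proves the three ``if'' parts. For the converses, note that homogeneity implies null artists, and that it gives $s(A^{j})=t_{.j}/|t_{.j}|$.

\medskip
$(a)$ We are in (S1). We show that $\Phi$ has the form required in Lemma \ref{lin}.

\textbf{Step 1.} \textit{For $i\neq k$ and rational $\lambda>0$, there is $\rho_{ik}(\lambda)>0$ such that $\Phi_{i}(y)/\Phi_{k}(y)=\lambda$ for all $y\gg0$ with $y_{i}/y_{k}=\rho_{ik}(\lambda)$.}

Take a profile $x$ supported on $\{i,k\}$ with $x_{i}/x_{k}=\lambda$. Let $A_{K}$ be a problem with $K$ users in $J$, all with profile $x$. By anonymity on $J$ and Lemma \ref{stat}, $y(A_{K})=Kw$ for a fixed vector $w$.

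We first show that $w\geq0$. If $w_{l}<0$, choose $K$ and a block with $b_{l}=1$ such that $Kw+b$ is negative in coordinate $l$ and positive in the others. Then $h_{l}^{\gamma}(Kw+b)<0$ for all $\gamma$, so $s_{l}(A_{K}+B)=0$. As $s_{l}(B)>0$, this contradicts betweenness.

For $l\notin\{i,k\}$ we have $s_{l}(A_{1})=0$, so $h_{l}^{\gamma}(w)\leq0$ for all $\gamma$. Letting $\gamma\to0$ gives $w_{l}=0$. If $w=0$, then $s(A_{1}+B)=\Phi(b)=s(B)$ for $b\gg0$, contrary to betweenness for such an artist $l$. If $w_{i}=0<w_{k}$, then $h_{i}^{\gamma}(w)<0$ for all $\gamma$, so $s_{i}(A_{1})=0$, which is false. The same applies with $i$ and $k$ exchanged. Hence $w_{i},w_{k}>0$, and we set $\rho_{ik}(\lambda)=w_{i}/w_{k}$.

Let $B$ have no fans of $i$ or $k$, and at least one fan of every other artist. Then $s(A_{K}+B)=\Phi(Kw+b)$, and homogeneity gives $\Phi_{i}/\Phi_{k}=\lambda$ at this point. The rays through these points are dense in $\{y\gg0:y_{i}/y_{k}=\rho_{ik}(\lambda)\}$. Continuity of $\Phi$ completes the step. Note that $\rho_{ik}$ is injective.

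\textbf{Step 2.} Let $c\in\Delta^{\circ}$ be rational, and fix $k$. The vector with $y_{k}=1$ and $y_{i}=\rho_{ik}(c_{i}/c_{k})$ for $i\neq k$ satisfies $\Phi(y)=c$. Therefore
\begin{equation*}
\frac{z_{i}(c)}{z_{k}(c)}=\rho_{ik}\left(\frac{c_{i}}{c_{k}}\right)\quad\text{for all }i\neq k.
\end{equation*}
Let $\kappa_{i}=1/z_{i}(1/n,\dots,1/n)$ and $\chi_{ik}=\kappa_{i}\rho_{ik}/\kappa_{k}$. Then $\chi_{ik}(1)=1$, and $\chi_{ik}(\lambda)\chi_{kl}(\lambda')=\chi_{il}(\lambda\lambda')$ for distinct $i,k,l$ and all positive rationals $\lambda,\lambda'$. Setting $\lambda=1$ or $\lambda'=1$ shows that all the $\chi_{ik}$ are one function $\chi$. It is positive, injective and multiplicative. So $z(c)$ is proportional to $(\chi(c_{i})/\kappa_{i})_{i\in N}$, and the equation $h_{1}^{c_{1}}(z(c))=0$ reads
\begin{equation*}
\frac{\chi(c_{1})}{\kappa_{1}}=\sum_{k\geq2}\frac{a_{1k}(c_{1})}{\kappa_{k}}\,\chi(c_{k}).
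\end{equation*}

Vary $c_{2}$ and $c_{3}$, keeping their sum $\sigma$ and the other coordinates fixed. We find $\alpha,\alpha'>0$ such that $\alpha\chi(u)+\alpha'\chi(\sigma-u)$ is constant over rational $u\in(0,\sigma)$. Exchanging $u$ and $\sigma-u$, and using injectivity, gives $\alpha=\alpha'$. By multiplicativity,
\begin{equation*}
\chi(u)+\chi(u')=2\chi\left(\frac{u+u'}{2}\right)
\end{equation*}
for all positive rationals $u,u'$. So $\chi(1),\chi(2),\dots$ is an arithmetic progression starting at $1$, and $\chi(2)^{2}=\chi(4)=3\chi(2)-2$. Injectivity excludes $\chi(2)=1$, so $\chi(2)=2$. Thus $\chi$ is the identity on the positive integers, and hence on the positive rationals.

It follows that $z(c)$ is proportional to $(c_{i}/\kappa_{i})_{i\in N}$ for rational $c$, and by continuity for all $c\in\Delta^{\circ}$. So Lemma \ref{lin} applies. By (\ref{rep}), $I$ is equivalent to the weighted index with $\omega(j,t_{.j})=W(A^{j})/|t_{.j}|$. By Lemma \ref{stat}$(iii)$, these weights agree across $j\in J$.

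\medskip
$(b)$ Let $A$ be a problem, $j\in M$, and $j'$ a new user whose profile $x$ has $x_{i}=t_{ij}$. Apply equal individual impact of similar users to the problem containing both. It shows that replacing $j$ by $j'$ does not change $I_{i}$. By repeated replacements, $I_{i}(A)=g_{i}(r)$, where $r$ is row $i$ of $t$ and $g_{i}$ is invariant under permutations of the entries.

Now apply homogeneity to problems with rows $\lambda r$, $r$, and a third row of ones. All the $g_{i}$ are then one function $g$, and $g(\lambda r)=\lambda g(r)$ for integers $\lambda\geq0$. Writing $1_{m}$ for a row of $m$ ones, we have $g(1_{m})>0$, because $I$ is nonzero at the matrix of ones.

Let $r$ and $r'$ be rows of length $m$. Let $A$ have rows $1_{m},r,r'$, and let $A'$, with other users, have rows $1_{m},r',r$. Any further rows are zero. Then $s_{1}(A)=s_{1}(A')$, so weak betweenness gives $s_{1}(A+A')=s_{1}(A)$. That is,
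\begin{equation*}
\frac{g(r)+g(r')}{g(1_{m})}=\frac{2g(r,r')}{g(1_{2m})},
\end{equation*}
where $(r,r')$ is the concatenated row. If $r$ and $r'$ have disjoint supports, then $(r,r')$ is a permutation of $(r+r',0)$. Hence $g(r)+g(r')=g(r+r')$. Splitting a row into its entries, we get $g(r)=\lambda_{m}\sum_{j}r_{j}$, with $\lambda_{m}=g(1_{m})/m>0$.

\medskip
$(c)$ We are in (S2), so Lemma \ref{lin} applies with $\kappa=(1,\dots,1)$. Let $A$ have a single user $j$, with $L^{j}\neq N$. Take $l\notin L^{j}$, and let $B$ be one fan of $l$. Reasonable lower bound gives $s_{l}(A)=0$ and $s_{l}(A+B)=1/2$. Hence
\begin{equation*}
1=Y_{l}(A+B)=\frac{W(A)+1}{2},
\end{equation*}
so $W(A)=1$. As $Y$ is additive, each $A\in\mathcal{P}^{\ast}$ has $W(A)=m$ and
\begin{equation}
R^{I}(A)=Y(A)=\sum_{j\in M}s(A^{j}).\label{prob}
\end{equation}
Homogeneity has not been used so far. With it, the right-hand side is $U(A)$. \hfill$\square$

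\subsection*{Independence of the axioms of Theorem \protect\ref{main}}

For $(a)$, see Theorem \ref{tight}$(b)$, $(c)$ and $(e)$.

In $(b)$, the constant index $(1,\dots,1)$ violates only homogeneity, and $U$ violates only equal individual impact of similar users. The indices of Theorem \ref{tight}$(d)$ violate only weak betweenness.

In $(c)$, $P$ violates only reasonable lower bound. The index that divides each fee equally within the user's list violates only homogeneity. Finally, divide each fee within the user's list in proportion to the artists' total streams. This index satisfies homogeneity and reasonable lower bound. It is not equivalent to $U$, as the problem with profiles $e_{1}+e_{2}$ and $e_{1}$ shows.

\subsection*{Proof of Theorem \protect\ref{nohom}}

Decomposable indices are additive and satisfy null artists, and probabilistic indices also satisfy reasonable lower bound. This proves the ``if'' parts.

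$(a)$ We are in (S1). By neutrality, all the $\varphi_{ik}$ coincide, and so all the $a_{ik}$ equal one function $a$. Let $G=a/(1+a)$, which is continuous and tends to $0$ at $0$. The equation $h^{c}(z(c))=0$ says that $z_{i}(c)=G(c_{i})$. So $\sum_{i}G(c_{i})=1$ on $\Delta^{\circ}$.

As $n\geq3$, we get $G(u)+G(u')=2G((u+u')/2)$ whenever $u,u'>0$ and $u+u'<1$. Hence $G$ is affine on $(0,1/2)$, and the same equation extends the formula to $(0,1)$. As $G(0+)=0$ and $G(1/n)=1/n$, $G$ is the identity. So Lemma \ref{lin} applies, and by null artists the index (\ref{rep}) is decomposable.

$(b)$ Equation (\ref{prob}) was derived without homogeneity. By reasonable lower bound, $s(A^{j})$ is supported on $L^{j}$. So $R^{I}$ is a probabilistic index. \hfill$\square$

\subsection*{Proof of Theorem \protect\ref{full}}

Recall that core selection is reasonable lower bound. For a user $j$, let $W_{j}=\omega(j,t_{.j})|t_{.j}|$ and $\eta_{j}=\min_{i}t_{ij}/|t_{.j}|$. The stated conditions are $W_{j}=1$ if $\eta_{j}=0$, and $0<W_{j}(1-\eta_{j})\leq1$ otherwise.

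Suppose that $I$ satisfies the axioms. We are in (S2), and betweenness holds. By Lemma \ref{lin} and homogeneity, $I$ is equivalent to a weighted index with $W_{j}=W(A^{j})>0$. The proof of Theorem \ref{main}$(c)$ gives $W_{j}=1$ if $\eta_{j}=0$. If $\eta_{j}>0$, merge $A^{j}$ with $K$ fans of an artist whom $j$ played least. Reasonable lower bound for these fans gives
\begin{equation*}
(K+1)\,\frac{K+W_{j}\eta_{j}}{K+W_{j}}\geq K,\quad\text{that is,}\quad K+(K+1)W_{j}\eta_{j}\geq KW_{j}.
\end{equation*}
Dividing by $K$ and letting $K\to\infty$, we obtain $W_{j}(1-\eta_{j})\leq1$.

Conversely, a weighted index satisfies homogeneity and betweenness, so only the lower bound needs checking. Let $F=\{j\in M:\eta_{j}>0\}$, and let $C\subset M$ be nonempty. If $L^{C}=N$ there is nothing to prove. Otherwise $C\cap F=\varnothing$, and the artists in $L^{C}$ receive at least
\begin{equation*}
m\,\frac{|C|+\sum_{j\in F}W_{j}\eta_{j}}{m-|F|+\sum_{j\in F}W_{j}}.
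\end{equation*}
As $W_{j}-1\leq W_{j}\eta_{j}$, the denominator is at most $m+\sum_{j\in F}W_{j}\eta_{j}$. As $|C|\leq m$, the whole expression is at least $|C|$. \hfill$\square$

\subsection*{Proof of Theorem \protect\ref{tight}}

For an index that is anonymous on $\mathbb{M}$, let $Q(K)$ be the ratio $s_{1}/s_{2}$ in a block with $K$ fans of artist 1 and one fan of artist 2. If the index is equivalent to a decomposable one, then $Q(K)=KQ(1)$.

\medskip
$(a)$ and $(d)$. For $p\in\{1/2,2\}$, let $V_{i}=\sum_{j}t_{ij}^{1/p}$ and $I_{i}=V_{i}^{p}$. This index is homogeneous and anonymous, and satisfies equal individual impact of similar users. It has $Q(K)=K^{p}$, so it is not equivalent to a decomposable index. The vector $V$ is additive.

If $n=2$, each share is a strictly monotone function of $V_{1}/(V_{1}+V_{2})$, so betweenness holds. For any $n$ and $\gamma\in(0,1)$, $s_{i}-\gamma$ has the sign of
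\begin{equation*}
V_{i}-\left(\frac{\gamma}{1-\gamma}\right)^{1/p}\Bigl(\sum_{k\neq i}V_{k}^{p}\Bigr)^{1/p}.
\end{equation*}
By Minkowski's inequality and its reverse, this expression is superadditive in $V$ for $p=2$ and subadditive for $p=1/2$. These give the first and the second inequality of weak betweenness, respectively.

\medskip
$(b)$ A \textit{type} is a pair $(j,x)$ with $j\notin J$ or, if $J\neq\varnothing$, a pair $(J,x)$, where $x$ is a profile. Enumerate the types, starting with $(j_{1},e_{1})$, $(j_{2},e_{2})$, $(j_{3},e_{3})$ for three distinct users outside $J$. Let $x^{k}$ be the profile of the $k$-th type, normalized to have sum $1$. Each problem determines a vector of multiplicities of types, with entries at most $q=\max\{|J|,1\}$.

We define $s$ on the nonzero vectors $(\nu,r)\in\{0,\dots,q\}^{k-1}\times\{0,\dots,q\}$ by induction on $k$. Let $s(0,r)=x^{k}$ and, for $\nu\neq0$,
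\begin{equation*}
s(\nu,r)=s(\nu)+\varepsilon_{k}\,\frac{r}{|\nu|}\left(x^{k}-s(\nu)\right),
\end{equation*}
with $0<\varepsilon_{k}<1/(2q)$ to be chosen. As $s(\nu,0)=s(\nu)$, this defines an index, which is anonymous on $J$. It is homogeneous, since its value is a convex combination of the normalized profiles present.

We check betweenness by induction, for an artist $i$ and the merger of $(\nu,r)$ and $(\nu',r')$.
\begin{itemize}
\item If $\nu=\nu'=0$, all three values are $x^{k}$.
\item If $\nu\neq0=\nu'$, the merger moves $s(\nu,r)$ a positive part of the way, but not all the way, towards $x^{k}$. The case $\nu=0\neq\nu'$ is symmetric.
\item If $\nu,\nu'\neq0$ and $s_{i}(\nu)=s_{i}(\nu')$, then $s_{i}(\nu+\nu')$ has the same value. The claim follows because $(r+r')/(|\nu|+|\nu'|)$ is a proper convex combination of $r/|\nu|$ and $r'/|\nu'|$.
\item If $\nu,\nu'\neq0$ and $s_{i}(\nu)\neq s_{i}(\nu')$, then $s_{i}(\nu+\nu')$ lies strictly between them. There are finitely many such strict inequalities at stage $k$, and we choose $\varepsilon_{k}$ small enough to preserve them all.
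\end{itemize}

Artist 3 obtains the share $\varepsilon_{3}$ both when the third type is paired with the first and when it is paired with the second. An equivalent decomposable index would therefore have $d_{1}(j_{1},e_{1})=d_{2}(j_{2},e_{2})$. It would give artist 2 the share $1/2$ when the first two types are paired. But her share is $\varepsilon_{2}<1/2$.

\medskip
$(c)$ Let $I(A)$ be the sum of the profiles $t_{.j}$ for which $|t_{.j}|$ is largest in $A$. This index is homogeneous and anonymous. As $I(A+A')$ equals $I(A)$, $I(A')$ or their sum, weak betweenness holds. With profiles $2e_{1}$ and $e_{2}$, artist 2 gets nothing, which is impossible under a decomposable index.

\medskip
$(e)$ For a profile $x$ and $i=1,\dots,n+1$, let
\begin{equation*}
E_{i}(x)=\exp\sum_{k<i}\left(\frac{x_{k}}{|x|}-\frac{1}{n}\right),
\end{equation*}
so that $E_{1}=E_{n+1}=1$. Define
\begin{equation*}
I_{i}(A)=\frac{1}{n}+\log\frac{\sum_{j\in M}E_{i+1}(t_{.j})}{\sum_{j\in M}E_{i}(t_{.j})}.
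\end{equation*}
These numbers add up to $1$, and they equal $x_{i}/|x|$ in a problem with one user of profile $x$. In a merger, the ratio inside the logarithm is a proper convex combination of the two separate ratios. So betweenness holds. It follows that $I$ is nonnegative and satisfies null artists, and it is clearly anonymous.

With $K$ fans of artist 1 and one fan of artist 2, $s_{1}=\log\frac{Ke+1}{K+1}$ and $s_{2}=1-s_{1}$. Then $Q(1)=1.632\ldots$ and $Q(2)=3.226\ldots\neq2Q(1)$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AW} Acz\'{e}l, J., Wagner, C. (1980). A characterization of weighted arithmetic means. \textit{SIAM Journal on Algebraic and Discrete Methods} 1, 259--260.

\bibitem{Al} Alaei, S., Makhdoumi, A., Malekian, A., Peke\v{c}, S. (2022). Revenue-sharing allocation strategies for two-sided media platforms: Pro-rata vs.\ user-centric. \textit{Management Science} 68, 8699--8721.

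\bibitem{BMa} Berganti\~{n}os, G., Moreno-Ternero, J.D. (2025a). Revenue sharing at music streaming platforms. \textit{Management Science} 71(10). arXiv:2310.11861.

\bibitem{BMb} Berganti\~{n}os, G., Moreno-Ternero, J.D. (2025b). New methods to compensate artists in music streaming platforms. arXiv:2510.25275.

\bibitem{BMc} Berganti\~{n}os, G., Moreno-Ternero, J.D. (2026). Monotonicity in streaming problems. arXiv:2610.25167.

\bibitem{Bi} Billot, A., Gilboa, I., Samet, D., Schmeidler, D. (2005). Probabilities as similarity-weighted frequencies. \textit{Econometrica} 73, 1125--1136.

\bibitem{Ch} Chew, S.H. (1983). A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox. \textit{Econometrica} 51, 1065--1092.

\bibitem{De} Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom. \textit{Journal of Economic Theory} 40, 304--318.

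\bibitem{El} Elkind, E., Greger, M., Lederer, P., Suksompong, W., Teh, N. (2023). Settling the score: Portioning with cardinal preferences. arXiv:2307.15586.

\bibitem{Gh} Ghosh, A., Neoh, T.Y., Teh, N., Tyrovolas, G. (2025). Fraud-proof revenue division on subscription platforms. \textit{ICML 2025}. arXiv:2511.04465.

\bibitem{Go} Gon\c{c}alves-Dosantos, J.C., Mart\'{\i}nez, R., S\'{a}nchez-Soriano, J. (2024). Measures of relevance to the success of streaming platforms. arXiv:2403.08421.

\bibitem{GS} Graf, H., Sauer, R. (1924). \"{U}ber dreifache Geradensysteme in der Ebene, welche Dreiecksnetze bilden. \textit{Sitzungsberichte der Bayerischen Akademie der Wissenschaften}, 119--156.

\bibitem{HO} Hamze Bajgiran, H., Owhadi, H. (2021). Aggregation of models, choices, beliefs, and preferences. arXiv:2111.11630.

\bibitem{Sm} Smith, J.H. (1973). Aggregation of preferences with variable electorate. \textit{Econometrica} 41, 1027--1041.

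\bibitem{Yo} Young, H.P. (1975). Social choice scoring functions. \textit{SIAM Journal on Applied Mathematics} 28, 824--838.

\end{thebibliography}

\end{document}
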